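\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Infinite Color Urns with Majority Draws]{Infinite Color P\'olya Urns with
Majority Draws: the Gaussian Limit Survives Only for Transient Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The P\'olya urn driven by a random walk on $\Z^d$ has a Gaussian limit on the scale
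$\sqrt{\log n}$, whether the walk is recurrent or transient. We show that recurrence
decides whether this limit is stable. We let a fraction $\beta$ of the steps be majority
steps, in which three balls are drawn and the majority color is reinforced. For every
$\beta\in(0,1)$ and every irreducible symmetric walk with bounded increments, a Gaussian
limit has positive probability if and only if the walk is transient. For small $\beta$ we
determine the almost sure behavior. If $d\ge3$ the limit is Gaussian. If $d=2$ the scale
is unchanged, but the limit is a non-Gaussian solution of a nonlinear elliptic equation.
If $d=1$ the urn stops spreading, for every $\beta>0$. For unimodal increments on $\Z$,
the color proportions converge almost surely, without centering or scaling, to a profile
with exponential tails, and the shape of this profile tends to the logistic law as
$\beta\downarrow0$.
\end{abstract}

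\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Bandyopadhyay and Thacker \cite{BT17} introduced a P\'olya urn whose colors are the points
of $\Z^d$. When a ball of color $x$ is drawn, the law of one step of a random walk from
$x$ is added to the urn. With finitely many colors, the limit of a balanced urn reflects
which states of the associated Markov chain are recurrent. Their aim was to find the
corresponding relation for infinitely many colors. For random walks they found that the
urn does not distinguish recurrence from transience: in every dimension the composition
after $n$ draws is asymptotically Gaussian, with spread $\sqrt{\log n}$.

Later work confirmed and explained this. Janson \cite{Ja21} proved that the convergence is
almost sure. On general color spaces the urn at time $n$ resembles the chain at time
$\log n$ \cite{BT22,MM17}, and strong laws and fluctuation theorems are known under
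ergodicity assumptions \cite{BJT20,MV20,JMV23}. In all these papers one ball is drawn at a
time, so the mean dynamics is linear up to normalization. Urns with nonlinear drawing rules
or several draws per step are well studied when there are finitely many colors
\cite{HLS80,AEK87,LMS18}.

We show that recurrence does govern the infinite color urn, by deciding whether its
Gaussian limit is stable. We add to the model of \cite{BT17} an arbitrarily small rate of
\emph{majority steps}: draw three balls, and add one ball of the majority color. This is
the standard rule of plurality dynamics \cite{Be17}. It treats all colors alike. If the
three colors differ we reinforce the first, which is the step of the Blackwell--MacQueen
urn \cite{BM73}.

In the Gaussian regime this is a very weak perturbation. It has an effect only when two
balls in the sample have the same color, and at step $n$ this has probability of order
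$(\log n)^{-d/2}$. Since step $n$ has weight $1/n$, the accumulated effect is of order
\[
\sum_n \frac{1}{n(\log n)^{d/2}},
\]
which is comparable to the Green function of the walk. This heuristic suggests that the
Gaussian limit survives exactly for transient walks. We prove that it does, and we find
what replaces it for recurrent walks. In the plane a new limit law appears. On the line the
urn traps itself at a location of its own choosing.

The closest localization result known to us is that of Mailler and Schapira \cite{MS24},
for a branching random walk that branches faster at the origin. There the trap is part of
the model and the mean dynamics is linear. Our rule is translation invariant. We know of no
earlier limit theorem for the urn considered here.

\subsection{Model}
Let $p$ be a symmetric probability mass function on $\Z^d$ whose support is finite and
generates $\Z^d$. Let $\Sigma$ be its covariance matrix, written $\sigma^2$ if $d=1$, and
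put $R(x,z)=p(z-x)$. The walk with transition matrix $R$ is transient if and only if
$d\ge3$, and in that case $G:=\sum_{n\ge0}R^n(0,0)$ is finite.

Fix $\beta\in(0,1)$ and put $\kappa=1-\beta$. The initial configuration $U_0$ is a finitely
supported probability vector. The configuration $U_n$ has total mass $n+1$, and
$u_n:=U_n/(n+1)$ is the vector of proportions. Given the past, $U_{n+1}$ is obtained by one
of two steps.
\begin{itemize}
\item \emph{Walk step}, with probability $\kappa$. Draw a color $x$ with law $u_n$ and add
the row $R(x,\cdot)$.
\item \emph{Majority step}, with probability $\beta$. Draw three independent colors with law
$u_n$. Add one unit of the color that occurs at least twice, or of the first color if all
three differ.
\end{itemize}
If a majority step always used the first color, this would be the urn of \cite{BT17} with
replacement matrix $\kappa R+\beta I$. Its limit is $N_d(0,\kappa\Sigma)$ for every $d$.

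For a vector $u$ put $y(u):=\sum_xu(x)^2$. A majority step from $u$ adds the color $x$ with
probability
\[
3u(x)^2-2u(x)^3+u(x)\bigl[(1-u(x))^2-y(u)+u(x)^2\bigr]=u(x)\bigl(1+u(x)-y(u)\bigr).
\]
Hence the mean of $U_{n+1}-U_n$ given the past is $u_n+h(u_n)$, where
\begin{equation}\label{h}
h(u):=Au+\beta u\bigl(u-y(u)\bigr),\qquad A:=\kappa(R-I).
\end{equation}
An \emph{equilibrium} is a probability vector $u$ with $h(u)=0$. It is \emph{stable} if
the self-adjoint operator
\[
h'(u)f=\bigl(A+2\beta u-\beta y(u)\bigr)f-2\beta\langle u,f\rangle u
\]
is nonpositive on $\ell^2(\Z^d)$.

\subsection{Notations}
\begin{itemize}
\item Products and powers of vectors are pointwise. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the $\ell^2$ norm and inner product, and $|x|$ for the
Euclidean norm.
\item $(\cF_n)$ is the natural filtration of the urn. Positive constants $c,C$ may change
from line to line, and may depend on $p$ and $\beta$.
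\item $\phi_\Gamma$ is the centered Gaussian density with covariance $\Gamma$.
\item $H_t:=e^{tA}$ is convolution with a probability vector $k_t$. We use the standard
facts \cite[Chapter 2]{LL10}
\begin{equation}\label{heat}
\sup_x\bigl|t^{d/2}k_t(x)-\phi_{\kappa\Sigma}(x/\sqrt t)\bigr|\to0,\qquad
k_t(x)\le k_t(0),\qquad k_t(x)\le Ct^{-d/2}e^{-|x|/\sqrt t},
\end{equation}
the last for $t\ge1$, with $C$ uniform in $\beta\le1/2$.
\item The rescaled composition is the probability density
\[
\bar u_n(x):=(\log n)^{d/2}\,u_n\bigl(\lfloor x\sqrt{\log n}\rfloor\bigr),\qquad x\in\R^d .
\]
\end{itemize}

\subsection{Outline}
Section \ref{S:main} states the results. Section \ref{S:aux} reduces the urn to a perturbed
gradient flow and proves two general estimates. Section \ref{S:proofs} proves the main
results, and the appendix contains an elementary integral inequality.

\section{Main Results}\label{S:main}

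\subsection{The Dichotomy}
Let $\cG$ be the event that the law with density $\bar u_n$ converges weakly to some
nondegenerate Gaussian law.

\begin{theorem}\label{T:main}
For every $\beta\in(0,1)$, $\PP(\cG)>0$ if and only if the walk is transient.
\end{theorem}

This is a consequence of the next three theorems. Since $u_n$ is the conditional law of the
next ball drawn, they also describe the randomly selected color.

\subsection{Transient Walks}
\begin{theorem}\label{T:3}
Let $d\ge3$, and let $\cG_0$ be the event that $\bar u_n\to\phi_{\kappa\Sigma}$ in
$L^1(\R^d)$.
\begin{enumerate}
\item[(a)] Almost surely, either $\cG_0$ occurs or $\liminf_n\|u_n\|_\infty>0$.
\item[(b)] $\PP(\cG_0)>0$ for every $\beta\in(0,1)$, and $\PP(\cG_0)=1$ if $\beta<1/(1+G)$.
\item[(c)] If $\beta>6/7$, both alternatives in {\rm(a)} have positive probability.
\end{enumerate}
\end{theorem}

\subsection{Walks in the Plane}
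\begin{theorem}\label{T:2}
Let $d=2$.
\begin{enumerate}
\item[(a)] $\PP(\cG)=0$ for every $\beta\in(0,1)$.
\item[(b)] There is $\beta_0=\beta_0(p)>0$ such that, for $0<\beta<\beta_0$, almost surely
$\bar u_n\to V_\beta$ in $L^1(\R^2)$. The density $V_\beta$ is nonrandom, does not depend
on $U_0$, is not Gaussian, and solves
\begin{equation}\label{profile}
\frac\kappa2\nabla\cdot(\Sigma\nabla V)+\frac12\nabla\cdot(xV)
+\beta V\Bigl(V-\int V^2\Bigr)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Walks on the Line}
\begin{theorem}\label{T:1}
Let $d=1$ and $\beta\in(0,1)$.
\begin{enumerate}
\item[(a)] Almost surely $\liminf_n\|u_n\|_\infty>0$.
\end{enumerate}
Suppose also that $p(1)\ge p(2)\ge\cdots$, as for the simple random walk.
\begin{enumerate}
\item[(b)] Almost surely $u_n$ converges in $\ell^1(\Z)$ to a stable equilibrium
$u_\infty$, which is strictly positive and has exponential tails.
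\item[(c)] There are nonrandom numbers $\eps(\beta)$, tending to $0$ as $\beta\downarrow0$,
such that almost surely, for any point $z$ at which $u_\infty$ is maximal,
\[
\int_\R\Bigl|\frac1\beta\,u_\infty\bigl(z+\lfloor x/\beta\rfloor\bigr)
-\frac1{12\sigma^2}\sech^2\frac{x}{6\sigma^2}\Bigr|\dd x\le\eps(\beta).
\]
\end{enumerate}
\end{theorem}

Thus on the line every color has a positive limiting frequency for each $\beta>0$, whereas
all frequencies tend to zero when $\beta=0$.

\medskip\noindent{\bf Remark:}
We do not know whether parts (b) and (c) of Theorem \ref{T:1} hold without the monotonicity
of $p$. For $d\ge2$ we do not classify the limits when $\beta$ is large. Walks that are not
symmetric are not treated.

\subsection{Sketch of the Main Tools Used in the Proofs}
In the time $t=\log n$ the urn follows the equation $v'=h(v)$ with exponentially small
errors. This is the method of stochastic approximation \cite{Be99}. The errors can be
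amplified, so we work throughout with the perturbed equation. For $d\ge2$ we use comparison
and scaling arguments from the theory of $\partial_tv=\Delta v+v^2$, whose critical
dimension is two \cite{Fu66,We81,BKL94}.

The main difficulty is $d=1$. The starting point is that $-h$ is the $\ell^2$ gradient of a
quartic polynomial $F$. There are then three steps.

First, we prove a scale-uniform inequality which shows that a widely spread, slowly moving
configuration has negative energy $F$. This rules out spreading. The integral identity
behind it is in the spirit of Gidas and Spruck \cite{GS81}.

Second, we rule out splitting into clusters that drift apart. We use a version of the
moving plane method \cite{GNN79} that tolerates the noise of the urn.

Third, the {\L}ojasiewicz--Simon inequality \cite{Si83} gives convergence. It was combined
with moving planes for noiseless parabolic equations in \cite{BJP02}. Stability of the limit
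is an infinite dimensional form of the avoidance of traps \cite{Pe90,BD96}, which we prove
by comparing two independent continuations of the urn.

\section{Auxiliary Results}\label{S:aux}

\subsection{The Urn as a Perturbed Flow}
Put $\gamma_n=1/(n+2)$ and $\zeta_{n+1}=U_{n+1}-U_n$, and let
$\eps_{n+1}=\zeta_{n+1}-\EE[\zeta_{n+1}\mid\cF_n]$. Then
\begin{equation}\label{SA}
u_{n+1}-u_n=\gamma_n\bigl(h(u_n)+\eps_{n+1}\bigr),\qquad\|\eps_{n+1}\|_1\le2 .
\end{equation}
Let $t_n=\sum_{j<n}\gamma_j=\log n+O(1)$. Let $v(t)$ be the piecewise linear path with
$v(t_{k^3})=u_{k^3}$ for $k\ge1$. It is a Lipschitz path of finitely supported probability
vectors, and $\|v(t)-u_n\|_1\le Cn^{-1/3}$ for $t\in[t_n,t_{n+1}]$. Define $r(t)$ by
\[
v'=h(v)+r .
\]
We say that the urn is \emph{regular from $t_*$} if, for $t\ge t_*$, both $v(t)$ and $r(t)$
are supported in $\{|x|\le C_1t\}$ and
\begin{equation}\label{reg}
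\sum_x(1+|x|^2)\,|r(t,x)|\le e^{-t/4}.
\end{equation}

\begin{lem}\label{L:noise}
For a suitable constant $C_1$ the following hold.
\begin{enumerate}
\item[(a)] Almost surely the urn is regular from some time.
\item[(b)] Fix $K$ and let $k$ be large enough. On the event that $U_{k^3}$ is supported in
$\{|x|\le K\}$, the urn is regular from $t_{k^3}$ with conditional probability at least
$1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w(x)=e^{|x|}$. There is $C_0$ with
$\EE[\langle\zeta_{n+1},w\rangle\mid\cF_n]\le C_0\langle u_n,w\rangle$. So if $U_N$ is
supported in $\{|x|\le K\}$, then
$\EE[\langle u_n,w\rangle\mid\cF_N]\le Ce^Kn^{C_0}$ for $n\ge N\vee1$. The nonzero entries
of $\zeta_{n+1}$ are bounded below by a positive constant. Hence $\zeta_{n+1}$ charges
$\{|x|>(C_0+2)\log n\}$ with conditional probability at most $Ce^Kn^{-2}$. This is
summable, and it gives the assertions about supports.

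Consider the block $j^3\le n<(j+1)^3$. Its duration is of order $1/j$, and
$\sum\gamma_n^2\le7j^{-4}$ over the block. By Azuma's inequality, for each $x$,
\[
\PP\Bigl(\bigl|\textstyle\sum_n\gamma_n\eps_{n+1}(x)\bigr|>j^{-2}\log j\;\Big|\;
\cF_{j^3}\Bigr)\le2e^{-(\log j)^2/14}.
\]
Take a union bound over the $O((\log j)^d)$ relevant sites. The resulting probabilities are
summable in $j$. The map $h$ is Lipschitz in $\ell^1$ on probability vectors. So outside
the exceptional events \eqref{SA} gives $\|r\|_1\le Cj^{-1}(\log j)^{d+1}$ on the block.
Since $j\asymp e^{t/3}$, this implies \eqref{reg} for large $j$. Part (a) follows from the
Borel--Cantelli lemma, and part (b) from the union bound over $n\ge k^3$ and $j\ge k$.
\end{proof}

From now on we consider a path that is regular from $t_*$. Times are at least $t_*$, and
we increase $t_*$ when convenient. Write $y(t)=y(v(t))$ and $M(t)=\|v(t)\|_\infty$, so that
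$M^2\le y\le M$. Duhamel's formula gives
\begin{equation}\label{duh}
v(t)=H_{t-s}v(s)+\int_s^tH_{t-\tau}\bigl[\beta v(v-y)+r\bigr](\tau)\dd\tau .
\end{equation}
Since $v'\le Av+\beta Mv+|r|$ and $H_t$ preserves positivity, we also have
\begin{equation}\label{comp}
M(t)\le\exp\Bigl(\beta\int_s^tM\Bigr)
\Bigl[\|H_{t-s}v(s)\|_\infty+\int_s^tk_{t-\tau}(0)e^{-\tau/4}\dd\tau\Bigr].
\end{equation}

\subsection{The Energy}
On $\ell^2(\Z^d)$ define
\[
F(u):=-\frac12\langle u,Au\rangle-\frac\beta3\sum_xu(x)^3+\frac\beta4\,y(u)^2 .
\]
Then $\nabla F=-h$, and $|F(u)|\le Cy(u)$ for probability vectors. Put
$\cE(t):=F(v(t))+2e^{-t/2}$. The derivative of $F(v)$ is
$-\langle h(v),h(v)+r\rangle$, so \eqref{reg} gives
\begin{equation}\label{energy}
\cE'(t)\le-\tfrac12\bigl(\|h(v(t))\|^2+e^{-t/2}\bigr).
\end{equation}
Thus $\cE$ decreases strictly to a finite limit $F_\infty$. Also $\|h(v(t))\|$ is square
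integrable and Lipschitz in $t$. Therefore
\begin{equation}\label{slow}
F(v(t))\to F_\infty,\qquad\|h(v(t))\|\to0,\qquad\|v'(t)\|\to0 .
\end{equation}

The next inequality is where dimension one enters.

\begin{prop}\label{P:ineq}
Let $d=1$. There are $y_1,c,C>0$ such that every finitely supported probability vector $u$
with $y=y(u)\le y_1$ satisfies
\[
F(u)\le-cy^2+C\,\frac{\|h(u)\|^2}{y}.
\]
\end{prop}

\begin{proof}
Put $g=h(u)$ and $z=u^2-yu$. Let $\nabla$ and $\Delta$ be the nearest neighbor first and
second differences. The function
\[
m(\theta)=\frac{1-\sum_xp(x)\cos x\theta}{\sigma^2(1-\cos\theta)}
\]
is a strictly positive trigonometric polynomial with $m(0)=1$. As Fourier multipliers,
\begin{equation}\label{symbol}
A=\tfrac12\kappa\sigma^2\,m\,\Delta .
\end{equation}
With $b=\kappa\sigma^2/(2\beta)$ we get $b\Delta u=m^{-1}(g/\beta-z)$. Since
$|1-m(\theta)^{-1}|\le C|1-e^{i\theta}|$,
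\begin{equation}\label{disc}
\|b\Delta u+z\|\le C(\|g\|+\|\nabla z\|),\qquad
\|\Delta u\|^2\le C\Bigl(\|g\|^2+\sum u^4+y^3\Bigr).
\end{equation}

All discretization errors will be bounded by
$\omega:=y\|\nabla u\|_\infty^2+y^2\|\nabla u\|^2$. In particular
$\|\nabla z\|^2\le C\omega$. We have $\|\nabla u\|^2\le\sqrt y\,\|\Delta u\|$ and
$\|\nabla u\|_\infty^2\le2\|\nabla u\|\|\Delta u\|$. By Young's inequality and
\eqref{disc},
\begin{equation}\label{omega}
\omega\le2y^{5/4}\|\Delta u\|^{3/2}+y^{5/2}\|\Delta u\|
\le C\sqrt y\,\Bigl(\|g\|^2+\sum u^4+y^3\Bigr).
\end{equation}

Let $f(s)=\sum_xu(x)B(s-x)$, where $B$ is the centered cubic B-spline. Then $f$ is a
nonnegative $C^2$ function with compact support, $\int f^2\le y$, and $f''$ is the linear
interpolation of $\Delta u$. For $s\in[x,x+1]$, the value $f(s)$ is a convex combination of
$u(x-1),\dots,u(x+2)$. It follows that
\[
\int\bigl(f(s)^2-u(\lfloor s\rfloor)^2\bigr)^2\dd s
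+y^2\int\bigl(f(s)-u(\lfloor s\rfloor)\bigr)^2\dd s\le C\omega .
\]
So $f^2-yf$ is within $C\sqrt\omega$, in $L^2(\R)$, of the linear interpolation of $z$. By
\eqref{disc},
\[
\int(bf''+f^2-yf)^2\le C(\|g\|^2+\omega).
\]
Lemma \ref{L:app} in the appendix now gives, for every $\delta>0$,
\[
\sum u^4\le(1+\delta)\int f^4+C_\delta\,\omega
\le(1+\delta)\tfrac{12}7y^3+C_\delta(\|g\|^2+\omega).
\]
Note that $12/7<16/9$. Choose $\delta$ small, then $y_1$ small, and absorb $\omega$ using
\eqref{omega}. This gives $\sum u^4\le\frac{16}9y^3+C\|g\|^2$, and so
\[
\sum u^3\le\Bigl(y\sum u^4\Bigr)^{1/2}\le\tfrac43y^2+C\|g\|^2/y .
\]
Finally, $\langle u,g\rangle=\langle u,Au\rangle+\beta\sum u^3-\beta y^2$. Hence
\[
F(u)=-\frac12\langle u,g\rangle+\frac\beta6\sum u^3-\frac\beta4y^2
\le\frac12\sqrt y\,\|g\|-\frac\beta{36}y^2+C\frac{\|g\|^2}y ,
\]
and one more use of Young's inequality completes the proof.
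\end{proof}

\subsection{Unstable Equilibria}
\begin{lem}\label{L:unstable}
Let $u^*$ be an equilibrium that is not stable. Then $u^*$ has a neighborhood $O$ in
$\ell^2$ such that $\PP(u_n\in O\text{ for all large }n)=0$.
\end{lem}

\begin{proof}
Every equilibrium is strictly positive, because $u^*(x)=0$ forces $Ru^*(x)=0$. The operator
$\cL=h'(u^*)$ is a compact perturbation of $A-\beta y(u^*)$. So the top $\mu>0$ of its
spectrum is an isolated eigenvalue. Let $\Pi$ be the eigenprojection and $\varphi$ a unit
eigenvector. Choose $\mu'\in(0,\mu)$ above the rest of the spectrum, and put
$\nu=(\mu+\mu')/2$. Choose sites with $\varphi(x_1)\ne\varphi(x_2)$.

Given a small $\eps>0$, let $O$ be a ball about $u^*$ on which $\|h'(u)-\cL\|\le\eps$ and
$u(x_i)\ge u^*(x_i)/2$ for $i=1,2$. The constants below do not depend on $\eps$ or $n$.

Take $n$ large, condition on $\cF_n$, and suppose $u_n\in O$. Run two independent
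continuations of the urn. Let $\delta_j$ be the difference of their proportions and $\xi_j$
the difference of their noises in \eqref{SA}. Let $E$ be the event that both stay in $O$
forever. On $E$,
\begin{equation}\label{diff}
\delta_{j+1}=(I+\gamma_j\cL)\delta_j+\gamma_j(e_j+\xi_{j+1}),\qquad
\|e_j\|\le\eps\|\delta_j\|,\qquad\delta_n=0 .
\end{equation}
Put $T_j=\sum_{i\ge j}\gamma_i\xi_{i+1}$ and $X=\sup_{j\ge n}\|T_j\|$. Doob's inequality
gives $\EE X^2\le C/n$. On $E$ the sequence $\hat\delta_j=\delta_j+T_j$ is bounded, and
\[
\hat\delta_{j+1}=(I+\gamma_j\cL)\hat\delta_j+\gamma_jf_j,\qquad
\|f_j\|\le\eps\|\hat\delta_j\|+CX,\qquad\|\hat\delta_n\|\le X .
\]
Let $\pi_j(a)=\prod_{i=n}^{j-1}(1+a\gamma_i)$ and
$\Gamma=\sup_{j\ge n}\|\hat\delta_j\|/\pi_j(\nu)$, which is finite on $E$. Solve the
recursion forward from $n$ on the range of $I-\Pi$, and backward from infinity on the range
of $\Pi$. The resulting sums telescope, because
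\[
(a-\nu)\gamma_i\frac{\pi_i(\nu)}{\pi_{i+1}(a)}
=\frac{\pi_i(\nu)}{\pi_i(a)}-\frac{\pi_{i+1}(\nu)}{\pi_{i+1}(a)} .
\]
We obtain $\Gamma\le X+2(\eps\Gamma+CX)/(\mu-\nu)$. Hence $\Gamma\le CX$ if $\eps$ is
small.

Now pair \eqref{diff} with $\varphi$, and use $\langle\varphi,\delta_j\rangle/\pi_j(\mu)\to0$.
On $E$ the martingale sum
\[
W:=\sum_{j\ge n}\frac{\gamma_j\langle\varphi,\xi_{j+1}\rangle}{\pi_{j+1}(\mu)}
\]
satisfies $|W|\le\eps(\Gamma+X)/(\mu-\nu)\le C\eps X$.

On the other hand, $\EE W^4\le C/n^2$ by Azuma's inequality. For $n\le j\le2n$ we have
$u_j\ge u_n/2$. So each of these steps adds a unit at $x_i$ with conditional probability at
least $\beta u_j(x_i)^3\ge c$, for $i=1,2$. Hence $\EE W^2\ge c/n$. The Paley--Zygmund
inequality gives $\PP(|W|\ge cn^{-1/2})\ge c_1>0$. For small $\eps$, Chebyshev's inequality
for $X$ then gives $\PP(E)\le1-c_1/2$.

We have shown that $\PP(u_j\in O\text{ for all }j\ge n\mid\cF_n)^2\le1-c_1/2$ for all large
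$n$. L\'evy's zero--one law completes the proof.
\end{proof}

\section{Proofs of the Main Results}\label{S:proofs}

\subsection{Proof for Transient Walks}
\begin{proof}[Proof of Theorem \ref{T:3}]
We have $\int_0^\infty k_t(0)\dd t=G/\kappa$. Fix $s$, put $I(t)=\int_s^tM$, and let $b(t)$
be the square bracket in \eqref{comp}. Then $I'\le e^{\beta I}b$, so
\[
1-e^{-\beta I(t)}\le\beta\int_s^\infty b
\le\beta\int_0^\infty\min\{M(s),k_\tau(0)\}\dd\tau+\frac{4\beta G}\kappa e^{-s/4}.
\]
If the right side is less than $1$, then $\int^\infty M<\infty$. This is the case for all
large $s$ if $\beta G/\kappa<1$, that is, if $\beta<1/(1+G)$. For arbitrary $\beta$, it is
the case if $s\ge s_0$ and $M(s)\le\eps_0$, where $s_0$ and $\eps_0>0$ are nonrandom.

Suppose $\int^\infty M<\infty$. By \eqref{duh},
\[
\|v(t)-H_{t-s}v(s)\|_1\le\int_s^\infty\bigl(2\beta M(\tau)+e^{-\tau/4}\bigr)\dd\tau ,
\]
which tends to $0$ as $s\to\infty$, uniformly in $t\ge s$. For fixed $s$, the rescaling of
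$H_{t_n-s}v(s)$ by $\sqrt{\log n}$ converges to $\phi_{\kappa\Sigma}$ in $L^1$, by
\eqref{heat} and Scheff\'e's lemma. Hence $\cG_0$ occurs. This proves (a) and the second
assertion of (b).

With positive probability, finitely many walk steps create more than $2/\eps_0$ colors.
With positive probability, all later steps up to time $k^3$ are majority steps that visit
these colors cyclically. For large $k$ we then have $\|u_{k^3}\|_\infty\le\eps_0$, and the
support does not depend on $k$. Lemma \ref{L:noise}(b) gives $\PP(\cG_0)>0$.

For (c), let the first $k^3$ steps be majority steps that add one fixed color $x$. Then
$u_{k^3}$ is close to $\delta_x$, and $F(\delta_x)\le\kappa/2-\beta/12<0$ when $\beta>6/7$.
By Lemma \ref{L:noise}(b) and \eqref{energy}, $F_\infty<0$ with positive probability. Since
$|F|\le Cy\le CM$, this implies $\liminf M>0$.
\end{proof}

\subsection{Proof for Walks in the Plane}
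Throughout this subsection $d=2$.

\begin{lem}\label{L:boot}
Let $K\ge2$, $\delta\in(0,1]$ and $\eta>0$ satisfy $2^{\beta K+2}\eta\le K$. Suppose that
$\|H_\tau v(s)\|_\infty\le\eta/\tau$ for all large $s$ and all $1\le\tau\le\delta s$. Then
$M(t)\le2K/(\delta t)$ for all large $t$.
\end{lem}

\begin{proof}
Let $s$ be large. We claim that $M(s+\tau)\le K/\tau$ for $0<\tau\le\delta s$. This is
trivial for $\tau\le K$. If it holds up to some $\tau\ge K$, apply \eqref{comp} on
$[s+\tau/2,s+\tau]$ to get
\[
M(s+\tau)\le2^{\beta K}\bigl(2\eta/\tau+4e^{-s/4}\bigr)<K/\tau .
\]
The claim follows by continuity. Now take $\tau=\delta s$.
\end{proof}

For $T>0$ put $f_T(t,x)=Tv(Tt,\lfloor x\sqrt T\rfloor)$, a probability density in
$x\in\R^2$. Write $\Phi_t=\phi_{\kappa t\Sigma}$ and $N(f)=\beta f(f-\int f^2)$.

\begin{lem}\label{L:limit}
Suppose that $M(t)\le B/t$ for large $t$, and that the densities $f_T(1,\cdot)$ are tight as
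$T\to\infty$. Then every sequence $T\to\infty$ has a subsequence along which $f_T\to f$
locally uniformly on $(0,\infty)\times\R^2$, and in $L^1(\R^2)$ for each $t$. The limit is
continuous, $f(t,\cdot)$ is a probability density bounded by $B/t$, and
\begin{equation}\label{mild}
f(t)=\Phi_{t-s}*f(s)+\int_s^t\Phi_{t-\tau}*N(f(\tau))\dd\tau,\qquad0<s<t .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{duh} and \eqref{heat}, for $t$ in a compact subset of $(s,\infty)$,
\[
\|f_T(t)-\Phi_{t-s}*f_T(s)\|_\infty\le B^2(t-s)/s^2+o(1)\qquad\text{as }T\to\infty .
\]
For fixed $s$, the functions $\Phi_{t-s}*f_T(s)$ are equicontinuous in $(t,x)$ on compact
subsets of $\{t>s\}$. We may take $s$ arbitrarily close to $t$. So the Arzel\`a--Ascoli
argument gives locally uniform subsequential limits, and these are continuous. Tightness
gives convergence in $L^1$, and the bound $B/t$ then gives convergence in $L^2$.

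Now pass to the limit in \eqref{duh}, using \eqref{heat} and dominated convergence. The part
of the integral with $\tau>t-\eps$ is $O(\eps)$, uniformly in $T$. This gives \eqref{mild}.
\end{proof}

If $f(t,x)=t^{-1}V(x/\sqrt t)$ solves \eqref{mild}, then $V$ solves \eqref{profile}. No
Gaussian density solves \eqref{profile}. Indeed, for such a density the first two terms
divided by $V$ form a polynomial, so $V$ itself would be a polynomial.

\begin{proof}[Proof of Theorem \ref{T:2}]
(a) Suppose that $\cG$ occurs, with limit density $V$. By the last bound in \eqref{heat},
for $1\le\tau\le\delta s$,
\[
\|H_\tau v(s)\|_\infty\le\frac C\tau\,\sup_z\sum_{|x-z|\le\sqrt{\delta s}}v(s,x).
\]
The limit law has no atoms. So for small $\delta$ and large $s$ the right side is at most
$1/(8\tau)$. Lemma \ref{L:boot} with $K=2$ gives $M(t)\le B/t$ for some $B$. By
Lemma \ref{L:limit}, $t^{-1}V(x/\sqrt t)$ solves \eqref{mild}, which is impossible.

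(b) In this part $\beta\le1/2$, and constants do not depend on $\beta$. Choose $C_2\ge1$
with $k_\tau(0)\le C_2/\tau$ for $\tau\ge1$, and put $B=16C_2$. If $\beta\le1/(2B)$, then
Lemma \ref{L:boot} applies with $\eta=C_2$, $K=8C_2$ and $\delta=1$. So $M(t)\le B/t$ for
large $t$. The second moment $m_2(t)=\sum_x|x|^2v(t,x)$ then satisfies
\[
m_2'\le\tr\Sigma+\frac{m_2}{2t}+e^{-t/4},
\]
so $\limsup m_2(t)/t\le2\tr\Sigma$. Thus Lemma \ref{L:limit} applies. Every limit lies in
the class $\cC$ of continuous solutions of \eqref{mild} by probability densities with
\[
f(t,\cdot)\le B/t,\qquad\int|x|^2f(t,x)\dd x\le2t\tr\Sigma .
\]

We show that $\cC$ has only one element when $\beta$ is small. Put
$\|\psi\|_{(t)}=\int(1+|x|/\sqrt t)|\psi(x)|\dd x$. If $\int\psi=0$, then
\begin{equation}\label{gain}
\|\Phi_{t-s}*\psi\|_{(t)}\le C\sqrt{s/t}\;\|\psi\|_{(s)},\qquad0<s<t .
\end{equation}
This is clear for $s\ge t/2$. For $s<t/2$ it follows from
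$\|\Phi_{t-s}(\cdot-z)-\Phi_{t-s}\|_{(t)}\le C|z|/\sqrt t$.

Let $f,g\in\cC$ and put $D=\sup_t\|f(t)-g(t)\|_{(t)}$, which is finite. The functions
$f(s)-g(s)$ and $N(f(s))-N(g(s))$ have integral zero. Also
$|\int f(s)^2-\int g(s)^2|\le2BD/s$, so
\[
\|N(f(s))-N(g(s))\|_{(s)}\le C\beta D/s .
\]
By \eqref{mild} and \eqref{gain},
\[
\|f(t)-g(t)\|_{(t)}\le C\sqrt{s/t}\,D+C\beta D\int_s^t\sqrt{\tau/t}\;\frac{\dd\tau}\tau .
\]
Letting $s\downarrow0$ gives $D\le2C\beta D$. So $D=0$ for small $\beta$.

The class $\cC$ is nonrandom and is invariant under $f\mapsto af(at,\sqrt a\,x)$ for $a>0$.
Hence its unique element has the form $t^{-1}V_\beta(x/\sqrt t)$, and $f_T$ converges to it
as $T\to\infty$. Take $T=t_n$, and recall that $t_n/\log n\to1$. We get
$\bar u_n\to V_\beta$ in $L^1$.
\end{proof}

\subsection{Proofs for Walks on the Line}
Throughout this subsection $d=1$.

\subsubsection{The urn does not spread}
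\begin{proof}[Proof of Theorem \ref{T:1}(a)]
Put $Y(t)=\int_{t_*}^ty$. We first show that
\begin{equation}\label{Ylow}
Y(t)\ge ct^{1/6}\qquad\text{for large }t .
\end{equation}
Fix a large $t$. Let $\theta=t^{-1/4}$ and $W(s)=\sum_xv(s,x)\cosh\theta x$. Regularity and
$M\le\sqrt y$ give
\[
W'(s)\le\bigl(C\theta^2+\sqrt{y(s)}\bigr)W(s)+e^{-s/8}.
\]
By the Cauchy--Schwarz inequality, $W(s)\le C\exp(C\sqrt t+\sqrt{tY(t)})$ for $s\le t$. So
at least half of the mass of $v(s)$ lies within distance $Ct^{3/4}(1+\sqrt{Y(t)})$ of the
origin. Therefore
\[
y(s)\ge\frac{c}{t^{3/4}\bigl(1+\sqrt{Y(t)}\bigr)},\qquad s\le t .
\]
Integrating over $s$ gives \eqref{Ylow}.

Now suppose that $\liminf y=0$. Since $|F|\le Cy$, we have $F_\infty=0$. If $\limsup y>0$,
then $y$ takes some fixed value $y_2\in(0,y_1]$ at arbitrarily large times.
Proposition \ref{P:ineq} and \eqref{slow} then give $F_\infty\le-cy_2^2$, a contradiction.

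Hence $y\to0$, and Proposition \ref{P:ineq} applies at all large times. Together with
\eqref{energy} it gives constants $a,c>0$ such that, for large $t$,
\[
\cE'\le-ay\bigl(\cE-2e^{-t/2}+cy^2\bigr)-\tfrac12e^{-t/2}\le-ay\,\cE-acy^3 .
\]
So $(e^{aY}\cE)'\le-acy^3e^{aY}$. Since $\cE>F_\infty=0$, it follows that
$\int^\infty y^3e^{aY}<\infty$. By H\"older's inequality,
\[
e^{aY(t)/3}=1+\frac a3\int_{t_*}^tye^{aY/3}=O(t^{2/3}).
\]
This contradicts \eqref{Ylow}. Thus $\liminf M\ge\liminf y>0$.
\end{proof}

\subsubsection{The urn does not split}
We now assume that $p(1)\ge p(2)\ge\cdots$. By part (a), there is $y_0>0$ with
$y(t)\ge y_0$ for $t\ge t_*$. In this subsection and the next, constants may depend on
$y_0$. Put
\[
\lambda=\beta y_0,\qquad\eta=y_0/8,\qquad S(t)=\{x:v(t,x)\ge2\eta\}.
\]
The set $S(t)$ is nonempty and has at most $1/(2\eta)$ points. By \eqref{h},
\[
(\lambda/2-A)v\le\beta\mathbf 1_{S}+|h(v)|.
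\]
The inverse of $\lambda/2-A$ is bounded on $\ell^2$, and its kernel is positive and decays
exponentially. So by \eqref{slow},
\begin{equation}\label{tails}
v(t,x)\le C\sum_{z\in S(t)}e^{-c|x-z|}+\rho(t,x),\qquad\|\rho(t)\|\to0 .
\end{equation}

Define
\[
b(t)=\max\{|x|:v(t',x)\ge\eta\text{ for some }t'\in[t_*,t]\}.
\]
We claim that $b(t)=o(t)$. By \eqref{tails} there is $D$ such that, for large $t$, every
site with $v(t,x)\ge\eta$ is within distance $D$ of $S(t)$. Fix $T$. By \eqref{slow}, for
large $t$ and all $\tau\le T$ we have $S(t+\tau)\subset\{x:v(t,x)\ge\eta\}$. Hence
$\limsup b(t)/t\le D/T$, and $T$ is arbitrary.

\begin{lem}\label{L:planes}
There are times $s_k\to\infty$ along which the diameter of $S(s_k)$ is bounded.
\end{lem}

\begin{proof}
\emph{Step 1: the reflected equation.} For $a\in\Z+\frac12$ and $x<a$, write $\bar x=2a-x$
and
\[
w_a(t,x)=v(t,x)-v(t,\bar x).
\]
On the half-line $\{x<a\}$,
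\begin{equation}\label{refl}
w_a'=A_aw_a+q\,w_a+r_a,\qquad q(t,x)=\beta\bigl(v(t,x)+v(t,\bar x)-y(t)\bigr),
\end{equation}
where $|q|\le1$, $|r_a|\le e^{-t/4}$ and
\[
A_a(x,z)=\kappa\bigl(p(x-z)-p(\bar x-z)-\mathbf 1_{\{x=z\}}\bigr).
\]
By the monotonicity of $p$, the symmetric matrix $A_a$ has nonnegative off-diagonal entries.
Its row sums are nonpositive, and its diagonal entries are at least $-2$.

Let $L$ be the largest point in the support of $p$. Any $x,z<a$ are joined by the path that
jumps from $x$ to $x-L$, takes unit steps to $z-L$, and jumps to $z$. Every entry of $A_a$
along this path is at least $\kappa p(L)$. Expanding $e^{T(A_a+2I)}$ in a power series gives
\begin{equation}\label{spread}
e^{TA_a}(x,z)\ge e^{-CT}\qquad\text{if }|x-z|+2\le T .
\end{equation}

\emph{Step 2: the negative part.} Call $x<a$ \emph{active} at time $t$ if $x$ or $\bar x$
lies in $S(t)$. At other sites $q\le-\lambda/2$. Call $a$ \emph{ordered} at time $t$ if
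$w_a(t,\cdot)\ge0$ at all active sites.

Let $N_a(t)=\max_x\max\{-w_a(t,x),0\}$. While $a$ is ordered, a negative minimum of $w_a$
can only be attained at a site that is not active. So \eqref{refl} gives
$N_a'\le-\frac\lambda2N_a+e^{-t/4}$ almost everywhere. Put
$\alpha=\min\{\lambda/4,1/8\}$. Then there is $t_{**}$, not depending on $a$, such that
\begin{equation}\label{neg}
N_a(t)\le e^{-\alpha t}<\eta\qquad\text{if }t\ge t_{**}\text{ and $a$ is ordered on }[t_*,t].
\end{equation}
If $a>b(t)$, the active sites at time $t$ are the points of $S(t)$, and $w_a>\eta$ there.
In particular $a$ is then ordered.

\emph{Step 3: order persists.} Fix a large $s$, and let
\[
\tau_s=\inf\{t\ge s:\|w_a(t)\|_\infty\le\eta\text{ for some }a>b(s)\}.
\]
At time $t$ only the finitely many $a\in(b(s),b(t)]$ can qualify. So the infimum is attained
if it is finite. We claim that every $a>b(s)$ is ordered at all times $t\le\tau_s$.

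This holds if $t\le s$, or if $a>b(t)$. Let $s<t\le\tau_s$ and $a\le b(t)$. By induction on
time, we may assume that $a$ is ordered on $[t_*,t-2]$. Put $T=2b(t)+2=o(t)$, so that
$t-T\ge t_{**}$ if $s$ is large. At time $t-T$ we have $\|w_a\|_\infty>\eta$ and, by
\eqref{neg}, $N_a<\eta$. So $w_a(t-T,z)>\eta$ for some $z$, and necessarily $|z|\le b(t)$.
Every site $x$ that is active at time $t$ also satisfies $|x|\le b(t)$.

The evolution operator of $A_a+q$ from time $t-T$ to time $t$ is entrywise at least
$e^{-T}e^{TA_a}$. Its norm on $\ell^\infty$ is at most $e^T$. Hence \eqref{refl},
\eqref{spread} and \eqref{neg} give
\[
w_a(t,x)\ge\eta e^{-CT}-e^T\bigl(e^{-\alpha(t-T)}+4e^{-(t-T)/4}\bigr).
\]
Since $T=o(t)$, this is positive for all $t>s$ once $s$ is large. The claim follows.

\emph{Step 4: conclusion.} Let $s\le t\le\tau_s$. Applying \eqref{neg} with $a=x+\frac12$
gives
\[
v(t,x+1)\le v(t,x)+e^{-\alpha t}\qquad\text{for all }x\ge b(s).
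\]
Put $K=\lceil2/\eta\rceil+1$. If $v(t,x)\ge\eta$ for some $x\ge b(s)+K$, then each of the
$K$ sites to the left of $x$ has mass at least $\eta/2$. This is impossible. Thus
\begin{equation}\label{barrier}
\{x:v(t,x)\ge\eta\}\subset(-\infty,b(s)+K)\qquad\text{for }s\le t\le\tau_s .
\end{equation}

If $\tau_s=\infty$, then $S(t)$ is bounded above, uniformly in $t$. If $\tau_s<\infty$, let
$a>b(s)$ attain the infimum. For $x\in S(\tau_s)$, both $x$ and $2a-x$ have mass at least
$\eta$ at time $\tau_s$. By \eqref{barrier}, $|x-b(s)|<K$. So $S(\tau_s)$ has diameter at
most $2K$.

We have shown that either the lemma holds, or $S(t)$ is bounded above uniformly in $t$. The
mirror image of the argument gives the same alternative for bounds from below. If $S(t)$ is
bounded on both sides, the lemma is trivial.
\end{proof}

\subsubsection{Convergence}
We use the {\L}ojasiewicz--Simon inequality in the following form
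\cite[Theorem 1]{FM20}. Let $F$ be a real analytic function on a real Hilbert space, and let
$u^*$ be a critical point at which $F''(u^*)$ is Fredholm of index zero. Then there are
$\theta\in(0,\frac12]$ and $C,\delta>0$ such that
\begin{equation}\label{LS}
|F(u)-F(u^*)|^{1-\theta}\le C\|\nabla F(u)\|\qquad\text{whenever }\|u-u^*\|\le\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:1}(b)]
By Lemma \ref{L:planes} and \eqref{tails}, suitable translates of $v(s_k)$ converge in
$\ell^2$ along a subsequence. Call the limit $u^*$. By \eqref{slow}, $h(u^*)=0$ and
$F(u^*)=F_\infty$. Also $y(u^*)\ge y_0$. The operator $F''(u^*)=-h'(u^*)$ is a compact
perturbation of the invertible operator $\beta y(u^*)-A$. So \eqref{LS} holds at $u^*$, and
with the same constants at every translate of $u^*$.

Put $Z=\cE-F_\infty$, which is positive and tends to $0$. While $v(t)$ is within distance
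$\delta$ of a translate of $u^*$, we have $Z^{1-\theta}\le C(\|h(v)\|+e^{-t/4})$. Then
\eqref{energy} gives
\[
-(Z^\theta)'\ge c\,\frac{\|h(v)\|^2+e^{-t/2}}{\|h(v)\|+e^{-t/4}}
\ge\frac c2\bigl(\|h(v)\|+e^{-t/4}\bigr)\ge\frac c2\|v'\| .
\]
So after time $s_k$ the path travels a distance at most $CZ(s_k)^\theta$ before it leaves
this ball. For large $k$ in the subsequence, the path starts within $\delta/3$ of the center
and $CZ(s_k)^\theta<\delta/3$. Hence it never leaves the ball, and it has finite length.
Thus $v(t)$, and therefore $u_n$, converges in $\ell^2$ to some $u_\infty\ge0$ with
$h(u_\infty)=0$ and $y(u_\infty)\ge y_0$.

The argument that gave \eqref{tails} shows that $u_\infty$ has exponential tails. Summing
the equation $h(u_\infty)=0$ over $\Z$ gives
\[
\beta\,y(u_\infty)\Bigl(1-\sum_xu_\infty(x)\Bigr)=0 .
\]
So $u_\infty$ is an equilibrium, and in particular it is strictly positive. Scheff\'e's
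lemma gives convergence in $\ell^1$.

Finally, $\ell^2$ is separable. So countably many of the neighborhoods in
Lemma \ref{L:unstable} cover all equilibria that are not stable. Hence $u_\infty$ is almost
surely stable.
\end{proof}

\subsubsection{The logistic shape}
\begin{proof}[Proof of Theorem \ref{T:1}(c)]
Take any sequence $\beta\to0$ and corresponding stable equilibria $u$, translated so that
$M:=\|u\|_\infty=u(0)$. It suffices to show that $\beta^{-1}u(\lfloor x/\beta\rfloor)$
converges in $L^1$ to the stated density along a subsequence. Constants here do not depend
on $\beta$.

Put $y=y(u)$ and $\ell=(\beta M)^{-1/2}$, so that $\ell\to\infty$. From
$Au=\beta u(y-u)$ we get $\|Au\|_\infty\le M/\ell^2$. The function $1/m$ in \eqref{symbol}
has summable Fourier coefficients. So $\|\Delta u\|_\infty\le CM/\ell^2$, and hence
$\|\nabla u\|_\infty\le CM/\ell$. Along a subsequence, $y/M\to\vartheta\in[0,1]$ and
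$u(\lfloor\ell x\rfloor)/M\to f(x)$ locally uniformly, where
\begin{equation}\label{ode}
\tfrac12\sigma^2f''+f^2-\vartheta f=0,\qquad0\le f\le f(0)=1 .
\end{equation}

Let $\cL_0=A+2\beta u-\beta y$. Since $h(u)=0$, every finitely supported $\chi$ satisfies
\[
\langle\chi u,\cL_0(\chi u)\rangle=\beta\sum_x\chi(x)^2u(x)^3
-\frac\kappa2\sum_{x,z}p(x-z)\bigl(\chi(x)-\chi(z)\bigr)^2u(x)u(z).
\]
Fix $\delta>0$ and suppose that $u(x_1)\ge\delta M$. Let $\chi$ be the tent function of
height $1$ and half-width $K\ell$ centered at $x_1$. By the gradient bound, the first term
is at least $c\delta^4M^2/\ell$. The second is at most $CM^2/(K\ell)$ in absolute value. So
the form is positive for a large $K=K(\delta)$.

If $|x_1|>3K\ell$, then the tents centered at $0$ and $x_1$ give a two-dimensional space on
which $\cL_0$ is positive definite. This space contains a nonzero vector orthogonal to $u$,
and on such a vector the forms of $\cL_0$ and $h'(u)$ agree. This contradicts stability.
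Hence
\begin{equation}\label{single}
u(x)<\delta M\qquad\text{for }|x|>3K(\delta)\ell .
\end{equation}
In particular $f(\pm\infty)=0$. The first integral of \eqref{ode} then gives
$\vartheta=2/3$ and $f(x)=\sech^2(x/\sqrt{3\sigma^2})$.

It remains to check that no mass escapes. Let $\psi$ be smooth, with values in $[0,1]$,
equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\psi_J(x)=\psi(x/(J\ell))$, where
$J>3K(1/4)$. By \eqref{single}, $y-u\ge M/4$ on the support of $\psi_J$ once $\beta$ is
small. Hence
\[
\frac1{4\ell^2}\langle\psi_J,u\rangle\le\langle\psi_J,\beta u(y-u)\rangle
=\langle A\psi_J,u\rangle\le\frac C{J^2\ell^2}.
\]
So the densities $\ell u(\lfloor\ell x\rfloor)$ are tight. They therefore converge in $L^1$
to $f/\int f$, and $\beta\ell=(M\ell)^{-1}\to\int f=2\sqrt{3\sigma^2}$. Changing the scale
from $\ell$ to $1/\beta$ gives the density $(12\sigma^2)^{-1}\sech^2(x/(6\sigma^2))$.
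\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $d\ge3$ use Theorem \ref{T:3}(b), and for $d=2$ use Theorem \ref{T:2}(a). On $\cG$ the
limit law has no atoms, so $\|u_n\|_\infty\to0$. For $d=1$ this has probability zero by
Theorem \ref{T:1}(a).
\end{proof}

\section*{Appendix}
The following inequality was used in Proposition \ref{P:ineq}.

\begin{lem}\label{L:app}
There is an absolute constant $C$ with the following property. Let $f\ge0$ be a $C^2$
function on $\R$ with compact support, let $b,y>0$, and put $e=bf''+f^2-yf$. Then
\[
\int f^4\le\frac{12}7\,y^2\int f^2+C\int e^2 .
\]
\end{lem}

\begin{proof}
By rescaling the variable we may assume $b=1$. Put $w=f'^2/f$ where $f>0$, and $w=0$
elsewhere. Since $f\ge0$, Taylor's formula gives $w\le2\|f''\|_\infty$. Integrate by parts
on each component of $\{f>0\}$. The boundary terms $wf'$ vanish, and we obtain
$\int w^2=3\int wf''$. Substituting $f''=yf-f^2+e$ here and in two further integrations by
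parts gives
\begin{align*}
\int w^2&=3y\int f'^2-3\int ff'^2+3\int ew,\\
\int f'^2&=\int f^3-y\int f^2-\int ef,\\
2\int ff'^2&=\int f^4-y\int f^3-\int ef^2 .
\end{align*}
Put $Z=w-yf+\frac23f^2$. Expanding $\int Z^2$ and using these three identities, we get
\[
\int Z^2+\frac7{18}\int f^4=\frac y2\int f^3+\int e\Bigl(3Z+2yf-\frac76f^2\Bigr).
\]
For every $\delta>0$ we have the pointwise bounds
\[
3eZ\le Z^2+\tfrac94e^2,\qquad
\tfrac y2f^3\le\tfrac7{36}f^4+\tfrac9{28}y^2f^2,\qquad
\bigl|e(2yf-\tfrac76f^2)\bigr|\le\delta(f^4+y^2f^2)+C_\delta e^2 .
\]
Therefore
\[
\Bigl(\frac7{36}-\delta\Bigr)\int f^4\le\Bigl(\frac9{28}+\delta\Bigr)y^2\int f^2
+C_\delta\int e^2 .
\]
Since $\frac9{28}\cdot\frac{36}7=\frac{81}{49}<\frac{12}7$, a small $\delta$ gives the
result.
\end{proof}

\end{document}
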